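\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathscr B}
\newcommand{\norm}[1]{\lVert #1\rVert}

\subjclass[2020]{Primary 46B03; Secondary 46E40, 47A68}
\keywords{primary Banach space, primary factorisation property, vector-valued continuous functions, Cantor scheme}

\begin{document}

\title[Primary factorisation in $C(K,E)$]{A measure-free proof of the uniform primary factorisation property for $C(K,E)$}
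\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Acuaviva and P.~Acuaviva showed that the uniform primary factorisation property passes from a separable Banach space $E$ without copies of $c_0$ to $C(K,E)$, for every uncountable compact metrizable $K$. We give a short proof of this theorem, based on one gliding hump and one Cantor scheme. It uses no measures, no measurability arguments and no selection or extension theorems. The same method transfers the non-uniform property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and organisation}\label{sec:intro}

A Banach space $X$ is \emph{primary} if every decomposition $X=Y\oplus Z$ has a summand isomorphic to $X$. A common way to establish this is to show that, for each operator $T$ on $X$, the identity factors through one of $T$ and $I_X-T$. This is the primary factorisation property (PFP). Its version with uniformly bounded factors is the UPFP; see Definition~\ref{def:upfp}.

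Lindenstrauss and Pe{\l}czy\'nski \cite{LP} proved that $C[0,1]$ is primary. The corresponding problem for spaces which combine two classical structures is discussed by Lechner, Motakis, M\"uller and Schlumprecht \cite{LMMS}. Acuaviva and Kania \cite{AK} studied the UPFP systematically, and it has since been shown to pass to various vector-valued sequence spaces \cite{A}. For spaces of continuous functions, A.~Acuaviva and P.~Acuaviva obtained the following result \cite[Theorem~1.1]{AA}. Our purpose is to give it a simpler proof.

\begin{theorem}\label{thm:main}
Suppose that $E$ is a separable Banach space which has the UPFP and has no subspace isomorphic to $c_0$. Then $C(K,E)$ has the UPFP for every uncountable compact metrizable space $K$.
\end{theorem}

Their application \cite[Corollary~1.2]{AA}, which answers questions from \cite{LMMS}, follows as before.

\begin{corollary}
If $1\leq p<\infty$ and $E$ is $\ell_p$ or $L_p$, then $C([0,1],E)$ is primary.
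\end{corollary}

\begin{proof}
The space $E$ is separable and weakly sequentially complete, so it has no copy of $c_0$. It has the UPFP by \cite[Section~3]{AK} and \cite[Theorem~3.1]{LS}. Put $X=C([0,1],E)$. By Theorem~\ref{thm:main}, in any decomposition $X=Y\oplus Z$ one summand contains a complemented copy of $X$. Since $C[0,1]\simeq c_0(C[0,1])$, we have $X\simeq c_0(X)$, and Pe{\l}czy\'nski's decomposition method \cite{P} shows that this summand is isomorphic to $X$.
\end{proof}

\subsection{Proof strategy and organisation}

We keep the general plan of \cite{AA}: localise $T$ near each point, apply the UPFP of $E$ point by point, obtain factors which vary continuously over a Cantor set, and finish with a Neumann series.

In \cite{AA}, the plan is carried out by representing $f\mapsto(Tf)(t)$ by an operator-valued measure, whose atom at $t$ is the operator to be factored. The field of atoms and an error term are shown to be Borel. Continuity is then obtained from the perfect set theorem for analytic sets, the Jankov--von Neumann theorem and two applications of Lusin's theorem. Dugundji's theorem provides the way back from the Cantor subset to the whole space. Two observations make all of these steps unnecessary.

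First, the atom is not needed. It suffices to factor the operator $x\mapsto T(\chi_Ux)(t)$ for one small clopen neighbourhood $U$ of $t$. A gliding hump, given in Section~\ref{sec:prelim}, finds $U$.

Second, the factors may be chosen with no regularity at all. In Section~\ref{sec:scheme} we show that \emph{any} choice of them agrees with a continuous one on a dense subset of some Cantor set. This is enough, because the final estimate compares two continuous functions and so has to be checked only on a dense set. The same construction gives a retraction onto that Cantor set, which takes the place of the extension operator.

Section~\ref{sec:proof} writes down the factorisation. The only substantial results quoted in the proof are the classical theorems of Milutin and of Bessaga and Pe{\l}czy\'nski, both of which are also used in \cite{AA}.

\section{Notation and preliminary results}\label{sec:prelim}

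Scalars may be real or complex, operators are bounded and linear, and $\B(X)$ is the space of operators on $X$. We write $\Delta=\{0,1\}^{\N}$ for the Cantor set; it has only countably many clopen subsets. For clopen $U\subseteq\Delta$ and $x\in E$, the function $\chi_Ux\in C(\Delta,E)$ equals $x$ on $U$ and $0$ elsewhere.

\begin{definition}\label{def:upfp}
A Banach space $X$ has the \emph{PFP} if for each $T\in\B(X)$ there are $L,R\in\B(X)$ with $LTR=I_X$ or $L(I_X-T)R=I_X$. It has the \emph{$C$-PFP} if one can always arrange that $\norm L\norm R\leq C$, and the \emph{UPFP} if it has the $C$-PFP for some $C\geq1$.
\end{definition}

Conjugating by an isomorphism shows that the PFP and the UPFP are isomorphic invariants. Milutin's theorem \cite{M} states that $C(K)\simeq C(\Delta)$ for every uncountable compact metrizable $K$. The finite sums $\sum_i\varphi_ix_i$, with $\varphi_i\in C(K)$ and $x_i\in E$, are dense in $C(K,E)$, and the norm of such a sum is $\sup_{\norm{x^*}\leq1}\norm{\sum_ix^*(x_i)\varphi_i}_\infty$. Applying Milutin's isomorphism to the $\varphi_i$ therefore gives $C(K,E)\simeq C(\Delta,E)$. So, as in \cite{AA}, we need only treat $K=\Delta$.

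\subsection{Balls of operators}\label{sec:balls}

For separable $E$ and $c>0$, let $\B_c(E)$ be the set of operators on $E$ of norm at most $c$, with the strong operator topology. This space is Polish, that is, separable and completely metrizable: if $(x_j)$ is dense in $E$, then $R\mapsto(Rx_j)_j$ is a homeomorphism onto a closed subset of $E^{\N}$. Moreover, the map $(R,x)\mapsto Rx$ is continuous on $\B_c(E)\times E$, because
\[
    \norm{R'x'-Rx}\leq c\norm{x'-x}+\norm{R'x-Rx}.
\]

\subsection{Localisation at a point}

We use the theorem of Bessaga and Pe{\l}czy\'nski \cite[Theorem~5]{BP} in the following form: if $E$ has no copy of $c_0$ and the sums $\sum_{k\leq n}\pm x_k$ in $E$ are bounded uniformly over $n$ and the signs, then $\sum_kx_k$ converges. The next lemma is an elementary substitute for the continuity of semivariation used in \cite{AA}, which goes back to Dobrakov \cite{D}.

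\begin{lemma}[Gliding hump]\label{lem:hump}
Suppose that $E$ has no copy of $c_0$. Let $S\colon C(\Delta,E)\to E$ be an operator, $t\in\Delta$ and $\eta>0$. Then $t$ has a clopen neighbourhood $U$ such that $\norm{Sf}\leq\eta\norm f$ for every $f$ which vanishes at $t$ and off $U$.
\end{lemma}

\begin{proof}
Suppose not, and put $U_1=\Delta$. Given a clopen set $U_k\ni t$, choose a norm-one function $f$, vanishing at $t$ and off $U_k$, with $\norm{Sf}>\eta$. Since $f$ is continuous and $f(t)=0$, there is a clopen neighbourhood $U_{k+1}\subseteq U_k$ of $t$ on which $f$ is so small that $f_k=f-\chi_{U_{k+1}}f$ still satisfies $\norm{Sf_k}>\eta$.

The functions $f_k$ have norm at most one and are supported on the disjoint sets $U_k\setminus U_{k+1}$. Hence $\norm{\sum_{k\leq n}\pm Sf_k}\leq\norm S$ for all $n$ and all signs. So $\sum_kSf_k$ converges, which contradicts $\norm{Sf_k}>\eta$.
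\end{proof}

\section{The Cantor scheme}\label{sec:scheme}

The ideas behind the next lemma are classical. Its proof merges the usual Cantor scheme for perfect set theorems with the construction of a retraction of $\Delta$ onto a closed subset; see \cite{K} for both. Its conclusion is in the spirit of Blumberg's theorem \cite{B} that an arbitrary real function has a continuous restriction to a dense set.

\begin{lemma}[Continuous interpolation of arbitrary choices]\label{lem:scheme}
Let $\Omega\subseteq\Delta$ be uncountable, and let $(y_t)_{t\in\Omega}$ be any family of points in a Polish space $Y$. Then there are continuous maps $\tau,\rho\colon\Delta\to\Delta$ and $h\colon\Delta\to Y$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
    \item $\rho(\tau(u))=u$ for every $u\in\Delta$;
    \item $\tau(u)\in\Omega$ and $h(u)=y_{\tau(u)}$ for every $u$ in a dense subset of $\Delta$.
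\end{enumerate}
\end{lemma}

\begin{proof}
Fix a complete compatible metric $d$ and a countable base for $\Delta\times Y$. From the graph $\{(t,y_t):t\in\Omega\}$ delete every basic open set which meets it in a countable set. Only countably many points are lost, so the remaining set $G$ is non-empty and has no isolated points.

For each finite binary word $w$ we choose a clopen set $B_w\subseteq\Delta$ and a point $z_w\in G\cap(B_w\times Y)$. Start with $B_\varnothing=\Delta$ and any $z_\varnothing\in G$. Given $B_w$ and $z_w$, put $z_{w0}=z_w$ and choose
\[
    z_{w1}\in G\cap(B_w\times Y)\qquad\text{with}\qquad 0<d(z_{w1},z_w)<2^{-|w|}.
\]
Distinct points of a graph have distinct first coordinates. We can therefore partition $B_w$ into clopen sets $B_{w0}$ and $B_{w1}$ which contain the first coordinates of $z_{w0}$ and $z_{w1}$, respectively.

Write $u|n$ for the first $n$ digits of $u\in\Delta$. The locally constant maps $u\mapsto z_{u|n}$ form a uniformly Cauchy sequence, so they converge to a continuous map $(\tau,h)\colon\Delta\to\Delta\times Y$. If $u$ is eventually zero, then $(z_{u|n})_n$ is eventually constant, and so $(\tau(u),h(u))\in G$. This proves (ii).

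Each $s\in\Delta$ determines a unique $\rho(s)\in\Delta$ such that $s\in B_{\rho(s)|n}$ for all $n$, and $\rho$ is continuous because the sets $B_w$ are open. Finally, the closed set $B_{u|n}$ contains the first coordinate of $z_{u|m}$ for all $m\geq n$, so it contains $\tau(u)$. This proves (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K=\Delta$ and $E\neq\{0\}$. Suppose that $E$ has the $C$-PFP, and let $0<\varepsilon<1$. We show that $X=C(\Delta,E)$ has the $C/(1-\varepsilon)$-PFP. Fix $T\in\B(X)$, and put $T_0=T$ and $T_1=I_X-T$.

\smallskip
\noindent\emph{Choices at each point.}
Let $t\in\Delta$. If $f(t)=0$, then $(T_1f)(t)=-(T_0f)(t)$. So Lemma~\ref{lem:hump}, applied to $f\mapsto(Tf)(t)$, gives a clopen set $U_t\ni t$ such that, for both $\sigma=0$ and $\sigma=1$,
\begin{equation}\label{eq:small}
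    \norm{(T_\sigma f)(t)}\leq\frac{\varepsilon}{2C}\norm f
    \qquad\text{whenever $f$ vanishes at $t$ and off $U_t$.}
\end{equation}
The two operators $x\mapsto T_\sigma(\chi_{U_t}x)(t)$ on $E$ add up to $I_E$. By the $C$-PFP and a rescaling, there are $\sigma_t\in\{0,1\}$, $L_t\in\B_C(E)$ and $R_t\in\B_1(E)$ with
\begin{equation}\label{eq:factor}
    L_t\bigl[T_{\sigma_t}(\chi_{U_t}R_tx)(t)\bigr]=x\qquad(x\in E).
\end{equation}
The pair $(U_t,\sigma_t)$ takes only countably many values. Hence it has a constant value $(U,\sigma)$ on some uncountable set $\Omega\subseteq\Delta$.

\smallskip
\noindent\emph{The factors.}
Apply Lemma~\ref{lem:scheme} to the family $(L_t,R_t)_{t\in\Omega}$ in the Polish space $\B_C(E)\times\B_1(E)$. We obtain $\tau$, $\rho$ and $h=(L,R)$. For $f\in X$ and $s,u\in\Delta$, set
\[
    (Vf)(s)=\chi_U(s)\,R(\rho(s))f(\rho(s)),
    \qquad
    (Wf)(u)=L(u)f(\tau(u)).
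\]
These functions are continuous by Section~\ref{sec:balls}. Thus $V,W\in\B(X)$, with $\norm V\leq1$ and $\norm W\leq C$.

\smallskip
\noindent\emph{The estimate.}
Let $f\in X$, let $u$ belong to the dense set in Lemma~\ref{lem:scheme}(ii), and put $t=\tau(u)$. Then $t\in U_t=U$, $\sigma_t=\sigma$, $\rho(t)=u$, $L(u)=L_t$ and $R(u)=R_t$. In particular $(Vf)(t)=R_tf(u)$, so the function
\[
    g=Vf-\chi_UR_tf(u)
\]
vanishes at $t$ and off $U$. Also, $\norm g\leq2\norm f$. By \eqref{eq:factor} with $x=f(u)$, and then by \eqref{eq:small},
\[
    \norm{(WT_\sigma Vf)(u)-f(u)}
    =\norm{L_t[(T_\sigma g)(t)]}
    \leq C\cdot\frac{\varepsilon}{2C}\cdot2\norm f
    =\varepsilon\norm f.
\]
The left-hand side is continuous in $u$, so the bound holds on all of $\Delta$. Hence $\norm{WT_\sigma V-I_X}\leq\varepsilon$. By the Neumann series, $WT_\sigma V$ has an inverse $H$ with $\norm H\leq1/(1-\varepsilon)$, and
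\[
    (HW)\,T_\sigma V=I_X,\qquad \norm{HW}\norm V\leq\frac{C}{1-\varepsilon}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} remains true with the PFP in place of the UPFP, in both hypothesis and conclusion. Only the choices at each point need to change. Fix $t$, let $N_n=\{s\in\Delta:s|n=t|n\}$, and put $A_{\sigma,n}x=T_\sigma(\chi_{N_n}x)(t)$. For $m\geq n$, the function $\chi_{N_n}x-\chi_{N_m}x$ vanishes at $t$ and off $N_n$. So by Lemma~\ref{lem:hump} the sequences $(A_{0,n})_n$ and $(A_{1,n})_n$ converge in norm, to operators $A_0$ and $A_1$ with $A_0+A_1=I_E$.

The PFP gives $\sigma_t$, $L'$ and $R_t$ with $L'A_{\sigma_t}R_t=I_E$ and $\norm{R_t}\leq1$. Choose an integer $C_t\geq2\norm{L'}$. For $n$ large enough, $\norm{L'A_{\sigma_t,n}R_t-I_E}\leq1/2$, and \eqref{eq:small} holds with $U_t=N_n$ and with $C_t$ in place of $C$. Then $L_t=(L'A_{\sigma_t,n}R_t)^{-1}L'$ satisfies \eqref{eq:factor} and $\norm{L_t}\leq C_t$. Now take an uncountable set $\Omega$ on which $(U_t,\sigma_t,C_t)$ is constant, and continue as above.
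\end{remark}

\end{document}
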